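\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\image}{im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{H^{(2)}}
\newcommand{\BB}{b^{(2)}}
\newcommand{\wt}{\widetilde}
\newcommand{\sutdec}[1]{\overset{#1}{\rightsquigarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Sutured hierarchies and $\ell^2$-Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Herrmann's theorem that tautness of a sutured
3-manifold $(M,R_+,R_-,\gamma)$ is detected by the $\ell^2$-Betti numbers of
$(M,R_-)$. An eigenvector argument shows that these numbers cannot decrease in
a sutured decomposition along an incompressible surface, and they vanish for the
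product at the end of a hierarchy. The proof needs no virtual fibering, no
special cube complexes and no approximation theorem.
\end{abstract}
\maketitle

\section{Introduction}

The boundary of a sutured manifold $(M,R_+,R_-,\gamma)$ is divided into two
surfaces $R_\pm$ and a union $\gamma$ of annuli and tori. One calls the sutured
manifold \emph{balanced} when $\chi(R_+)=\chi(R_-)$. Roughly speaking, it is
\emph{taut} when no surface homologous to $R_\pm$ is simpler than $R_\pm$; the
definitions are recalled in Section~\ref{sec:def}. Our purpose is to give a
short proof of the following result of Herrmann \cite[Theorem 1.1]{He18}.

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $(M,R_+,R_-,\gamma)$ is a balanced sutured manifold, that $M$ is
connected and irreducible with infinite fundamental group, and that $\gamma$,
$R_+$ and $R_-$ are incompressible. Then each of the following statements
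implies the other two:
\begin{enumerate}[font=\normalfont]
\item $(M,R_+,R_-,\gamma)$ is taut;
\item $\BB_i(M,R_-)=0$ for every $i$;
\item the inclusion induces a weak isomorphism $\HH_1(R_-)\to\HH_1(M)$.
\end{enumerate}
\end{theorem}

The hard implication is $(1)\Rightarrow(2)$. Herrmann doubles $M$ and applies
Agol's virtual fibering theorem \cite{Ag08}, whose hypothesis is supplied by
the virtual specialness theorems of Wise and Przytycki--Wise \cite{Wi21,PW18}.
He then computes the homology of infinite cyclic covers of a tower of finite
covers, and passes to the limit with Schick's approximation theorem
\cite{Sch01}. We replace all of these steps by one inequality, which we prove
directly from the definition of the von Neumann dimension.

\begin{theorem}\label{thm:mono}
If $(M,\gamma)\sutdec{S}(M',\gamma')$ is a sutured decomposition along an
incompressible surface, then
\[
\BB_i(M,R_-)\le \BB_i(M',R'_-)\qquad\text{for every } i.
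\]
\end{theorem}

Neither manifold has to be taut here, and $S$ may be separating or
disconnected. Gabai \cite{Ga83} showed by cut-and-paste arguments that a taut
sutured manifold with non-empty boundary can be decomposed in finitely many
steps into a product. For a product the right-hand side is zero, and
$(1)\Rightarrow(2)$ follows.

Gabai's hierarchies are not an additional ingredient: they already underlie
\cite[Corollary 6.13]{Ga83}, which \cite{He18} uses to lift tautness to finite
covers. If $M$ is closed, then (1) is vacuous and Theorem~\ref{thm:main} is the
vanishing theorem of Lott and L\"uck \cite{LL95}. That theorem, which rests on
geometrization, is also an input of \cite{He18}. We quote it for the closed case
only. When $\partial M\ne\emptyset$ our proof does not use geometrization, and
so it gives a proof without hyperbolic geometry of the following case of the
Lott--L\"uck theorem.

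\begin{cor}\label{cor:LL}
A compact, connected, oriented, irreducible 3-manifold with non-empty toroidal
boundary has vanishing $\ell^2$-Betti numbers.
\end{cor}

Several of the ideas have appeared before. Induction along a hierarchy is how
Juh\'asz \cite{Ju08} proved that taut balanced sutured manifolds have non-zero
sutured Floer homology. That an operator on $\ell^2(G)$ is injective if its
leading coefficient is injective goes back to Linnell \cite{Li92}, and
Lemma~\ref{lem:pencil} is a version of this principle. Herrmann
\cite[Section 3]{He18} uses a commutative leading coefficient argument for a
single decomposition that ends in a product. The work closest to
Theorem~\ref{thm:mono} is that of Duan \cite{Du25}, which follows \cite{BFH18}.
Duan recognises the chain complex of the decomposed manifold as the leading term
of the original one, and deduces a formula for the universal $L^2$-torsion of a
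taut decomposition. He works over Linnell's skew field and takes
Theorem~\ref{thm:main} as an input. A group-theoretic counterpart of
Theorem~\ref{thm:main}, for torsion-free virtually free-by-cyclic groups, is
proved by other methods in \cite{JKS26}. As for the easier implications,
$(2)\Leftrightarrow(3)$ is the same Euler characteristic count as in
\cite{He18}, and for $(2)\Rightarrow(1)$ we adapt the argument for twisted
homology of Friedl--Kim \cite{FK13} and Agol--Dunfield \cite{AD15}.

\subsection*{Outline of the content}
Section~\ref{sec:def} fixes notation and states the results that we quote.
Section~\ref{sec:basics} contains the equivalence of (2) and (3) and the proof
of Theorem~\ref{thm:mono}. The main theorem is completed in
Section~\ref{sec:proof}, and Corollary~\ref{cor:LL} is deduced in
Section~\ref{sec:app}.

\section{Definitions}\label{sec:def}

\subsection{Sutured manifolds}
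Apart from covering spaces, manifolds are compact and oriented. A surface in a
3-manifold is \emph{incompressible} if each of its components is
$\pi_1$-injective. For a surface $F$, let $\chi_-(F)$ be the sum of
$\max\{-\chi(F_j),0\}$ over the components $F_j$ of $F$.

A \emph{sutured manifold} $(M,R_+,R_-,\gamma)$, or $(M,\gamma)$ for short, is a
3-manifold whose boundary is written as a union
$\partial M=R_+\cup\gamma\cup -R_-$ of subsurfaces with disjoint interiors. Here
$R_+\cap R_-=\emptyset$, and $\gamma$ is a disjoint union of tori and annuli,
each annulus having one boundary circle on $R_+$ and the other on $R_-$. Thus
$[R_+]=[R_-]$ in $H_2(M,\gamma;\Z)$. The \emph{Thurston norm} $x_M(\sigma)$ of a
class $\sigma$ in this group is the least value of $\chi_-(T)$ over properly
embedded surfaces $T$ with $\partial T\subset\gamma$ and $[T]=\sigma$. We say
that $(M,\gamma)$ is \emph{taut} if $M$ is irreducible, the surfaces $R_\pm$ are
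incompressible and have no sphere components, and
\[
\chi_-(R_+)=\chi_-(R_-)=x_M([R_-]).
\]
Since $x_M(2\sigma)=2x_M(\sigma)$ by \cite{Th86}, this agrees with Gabai's
definition, in which $R_+\cup R_-$ is required to minimize the norm.

\begin{rem}\label{rem:nodisks}
Under the hypotheses of Theorem~\ref{thm:main}, no component of $R_\pm$ is a
disk or a sphere. A disk would make an annulus of $\gamma$ compressible, and a
sphere would force $M$ to be a ball. So it makes no difference that \cite{He18}
also excludes disks in the definition of tautness, and we have
$\chi_-(R_\pm)=-\chi(R_\pm)$.
\end{rem}

\subsection{Sutured manifold decompositions}
We follow \cite[Definition 3.1]{Ga83}, as amended in
\cite[Correction 0.3]{Ga87}. A \emph{decomposition surface} is a properly
embedded surface $S\subset M$, transverse to $\partial\gamma$, such that
\begin{enumerate}[label=(\alph*)]
\item $S$ meets each annulus $A$ of $\gamma$ in spanning arcs or in circles
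homologous in $A$ to $A\cap\partial R_-$, and it meets each torus of $\gamma$ in
coherently oriented essential circles;
\item no component of $\partial S$ bounds a disk in $R_\pm$, and no component of
$S$ is a disk with boundary in $R_\pm$.
\end{enumerate}
Cut $M$ open along $S$ to obtain a manifold $M'$ and a gluing map
$q\colon M'\to M$. There are two copies of $S$ in $\partial M'$. The normal
vector of $S$ points out of $M'$ along one of them, $S_+$, and into $M'$ along
the other, $S_-$. Put
\[
Q_\pm=q^{-1}(R_\pm)\cup S_\pm\subset\partial M'.
\]
Let $\gamma'$ be the union of $q^{-1}(\gamma)$ and a regular neighborhood of
$Q_+\cap Q_-$ in $\partial M'$, and let $R'_\pm$ be the closure of
$Q_\pm\setminus\gamma'$. This defines the \emph{sutured decomposition}
$(M,\gamma)\sutdec{S}(M',\gamma')$. Note that $R'_\pm$ is obtained from $Q_\pm$
by removing a collar of part of its boundary, so the inclusion
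$R'_\pm\to Q_\pm$ is a homotopy equivalence.

A \emph{product} is a sutured manifold of the form $R\times[-1,1]$ with
$R_\pm=R\times\{\pm1\}$. The surface $R$ need not be connected.

\begin{theorem}[Gabai {\cite[Theorem 4.2]{Ga83}}]\label{thm:gabai}
For every connected taut sutured manifold $(M,\gamma)$ with
$\partial M\neq\emptyset$ there is a sequence of decompositions
\[
(M,\gamma)=(M_0,\gamma_0)\sutdec{S_1}(M_1,\gamma_1)\sutdec{S_2}\cdots
\sutdec{S_n}(M_n,\gamma_n)
\]
in which every $(M_j,\gamma_j)$ is taut and $(M_n,\gamma_n)$ is a product.
\end{theorem}

The next lemma records the well-known fact that the surfaces $S_j$ are
incompressible. We use a standard consequence of van Kampen's theorem. A
two-sided properly embedded hypersurface in a manifold $W$ is $\pi_1$-injective
if and only if both of its copies are $\pi_1$-injective in the cut-open
manifold. In that case every component of the cut-open manifold is
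$\pi_1$-injective in $W$.

\begin{lemma}\label{lem:incompressible}
Let $(M,\gamma)\sutdec{S}(M',\gamma')$ be a sutured decomposition. If $R'_+$ and
$R'_-$ are incompressible in $M'$, then $S$ is incompressible in $M$.
\end{lemma}

\begin{proof}
The properly embedded 1-manifold $L=S_-\cap q^{-1}(R_-)$ cuts the surface $Q_-$
into $S_-$ and $q^{-1}(R_-)$. If a circle of $L$ bounded a disk in $Q_-$, an
innermost such disk would be a component of $S_-$ or would lie in $q^{-1}(R_-)$.
Both are excluded by (b). Hence $L$, and therefore $S_-$, is $\pi_1$-injective
in $Q_-$. As $Q_-\simeq R'_-$ is incompressible in $M'$, so is $S_-$. The same
argument applies to $S_+$.
\end{proof}

\subsection{$\ell^2$-Betti numbers}
Let a group $G$ act freely on a set $X$ with finitely many orbits, represented
by $x_1,\dots,x_r$. We regard $X$ as an orthonormal basis of $\ell^2(X)$. A
closed $G$-invariant subspace $V\subset\ell^2(X)$ with orthogonal projection
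$P_V$ has \emph{von Neumann dimension}
\begin{equation}\label{eq:dim}
\dim_G V=\sum_{j=1}^r\langle P_Vx_j,x_j\rangle\in[0,r].
\end{equation}
It is zero only if $V=0$, it is additive under direct sums, and every bounded
$G$-equivariant map $f\colon V\to W$ satisfies
\begin{equation}\label{eq:rank}
\dim_G V=\dim_G\ker f+\dim_G\overline{\image f};
\end{equation}
see \cite[Theorem 1.12]{Lu02}. In particular $\dim_GV\le\dim_GW$ if $f$ is
injective. If $f$ is injective with dense image, it is a \emph{weak
isomorphism}.

Let $M$ be connected and triangulated, put $G=\pi_1(M)$, and let a tilde denote
preimages in the universal cover $\wt M$. For subcomplexes $Y\subset Z\subset M$
let $X_i$ be the set of $i$-simplices of $\wt Z$ that do not lie in $\wt Y$,
oriented $G$-invariantly. The spaces $\ell^2(X_i)$ form a chain complex, and one
sets
\[
\HH_i(Z,Y)=\ker\partial_i\big/\,\overline{\image\partial_{i+1}},\qquad
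\BB_i(Z,Y)=\dim_G\HH_i(Z,Y).
\]
Statement (3) of Theorem~\ref{thm:main} refers to these groups. By
\eqref{eq:rank},
\begin{equation}\label{eq:betti}
\BB_i(Z,Y)=\dim_G\ker\partial_i+\dim_G\ker\partial_{i+1}-|X_{i+1}/G|.
\end{equation}
The $\ell^2$-Betti numbers of a disconnected manifold or pair are the sums of
those of its components, each computed in its own universal cover.

We need the following textbook facts; see
\cite[Theorems 1.21 and 1.35, Example 1.36]{Lu02}, whose proofs apply equally
to relative chain complexes.
\begin{enumerate}[label=(F\arabic*)]
\item The $\ell^2$-Betti numbers are homotopy invariants, and their alternating
sum is the Euler characteristic. The sequence of a pair and the Mayer--Vietoris
sequence are weakly exact: each kernel is the closure of the preceding image.
\item (Induction.) If a map $Z\to M$ is $\pi_1$-injective on each component,
then the $\ell^2$-Betti numbers of a pair $(Z,Y)$, computed over $G$ in the
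pullback of $\wt M$, equal those computed in the universal covers of the
components of $Z$.
\item A connected complex with infinite fundamental group has $\BB_0=0$, and a
surface $F$ has $\BB_1(F)=\chi_-(F)$.
\item (Poincar\'e--Lefschetz duality.) A sutured manifold satisfies
$\BB_i(M,R_-)=\BB_{3-i}(M,R_+\cup\gamma)$.
\end{enumerate}
For closed manifolds we quote the following result. Its original statement has
an extra hypothesis, which always holds by Perelman's geometrization theorem
\cite{KL08}.

\begin{theorem}[Lott--L\"uck {\cite{LL95}, \cite[Theorem 4.1]{Lu02}}]
\label{thm:LL}
A closed, connected, oriented, irreducible 3-manifold with infinite fundamental
group has vanishing $\ell^2$-Betti numbers.
\end{theorem}

\section{Basics of $\ell^2$-Betti numbers of sutured manifolds}
\label{sec:basics}

We first dispose of statement (3), and then prove Theorem~\ref{thm:mono}.

\begin{prop}\label{prop:23}
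Statements {\normalfont(2)} and {\normalfont(3)} of Theorem~\ref{thm:main} are
equivalent.
\end{prop}

\begin{proof}
By Remark~\ref{rem:nodisks}, (F2) and (F3) we have $\HH_0(R_-)=0$, so the
sequence
\[
\HH_2(M,R_-)\to\HH_1(R_-)\to\HH_1(M)\to\HH_1(M,R_-)\to0
\]
is weakly exact. Hence (2) implies (3), and (3) implies $\BB_1(M,R_-)=0$. Since
$\BB_0(M)=0$, the numbers $\BB_0(M,R_-)$ and
$\BB_3(M,R_-)=\BB_0(M,R_+\cup\gamma)$ vanish. Finally
$\chi(M)=\frac12\chi(\partial M)=\chi(R_-)$, because $(M,\gamma)$ is balanced.
Thus $\chi(M,R_-)=0$ and $\BB_2(M,R_-)=\BB_1(M,R_-)$, so (3) implies (2).
\end{proof}

The following lemma is the only analytic step in the paper.

\begin{lemma}\label{lem:pencil}
Let $X$ and $Y$ be free $G$-sets with finitely many orbits, and let
$A,B\colon\ell^2(X)\to\ell^2(Y)$ be bounded $G$-equivariant operators. Suppose
that there is a function $h\colon X\sqcup Y\to\Z$ such that, for each $x\in X$,
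the vector $Ax$ is supported where $h=h(x)$ and the vector $Bx$ is supported
where $h=h(x)+1$. Then
\[
\dim_G\ker(A+B)\le\dim_G\ker A .
\]
\end{lemma}

\begin{proof}
For $\lambda\in\C$ with $|\lambda|=1$ consider the closed $G$-invariant subspace
\[
V_\lambda=\ker(A+\lambda B)\cap(\ker A)^\perp\subset\ell^2(X).
\]
It is enough to show that $V_1=0$, since then the orthogonal projection onto
$\ker A$ is injective on $\ker(A+B)$.

\emph{All the $V_\lambda$ have the same dimension.} Let $U$ be the unitary
operator, on $\ell^2(X)$ and on $\ell^2(Y)$, that multiplies each basis vector
$x$ by $\lambda^{h(x)}$. The hypothesis gives $UA=AU$ and
$U(A+B)=(A+\lambda B)U$. Hence $V_\lambda=UV_1$ and
$P_{V_\lambda}=UP_{V_1}U^{-1}$. As $U$ is diagonal, these two projections have
the same diagonal entries, and $\dim_GV_\lambda=\dim_GV_1$ by \eqref{eq:dim}.

\emph{The $V_\lambda$ are linearly independent.} Otherwise take a shortest
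relation $v_1+\dots+v_m=0$ with $0\ne v_j\in V_{\lambda_j}$ and with distinct
$\lambda_j$. Then $m\geq2$. Applying $B$ and using $Bv_j=-\lambda_j^{-1}Av_j$,
we see that $\sum_j\lambda_j^{-1}v_j$ lies in $\ker A$. It also lies in
$(\ker A)^\perp$, so it is zero. Therefore
$\sum_{j<m}(\lambda_j^{-1}-\lambda_m^{-1})v_j=0$, which is a shorter relation.

For any distinct $\lambda_1,\dots,\lambda_m$ the addition map
$V_{\lambda_1}\oplus\dots\oplus V_{\lambda_m}\to\ell^2(X)$ is thus injective,
and so $m\cdot\dim_GV_1\le|X/G|$. Since $m$ is arbitrary, $V_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We may assume that $M$ is connected. Put $G=\pi_1(M)$ and triangulate $M$ so
that $S$ and $R_-$ are subcomplexes. Cutting $\wt M$ open along $\wt S$ gives a
triangulated $G$-cover $\wt M'$ of $M'$, which is the pullback of $\wt M$ under
$q$. Write $\wt S_\pm$ and $\wt Q_-$ for the preimages of $S_\pm$ and $Q_-$ in
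$\wt M'$. Since $S$ is incompressible, the components of $M'$ are
$\pi_1$-injective in $M$. By (F2) and $Q_-\simeq R'_-$, the $\ell^2$-chain
complex of $(\wt M',\wt Q_-)$ therefore computes $\BB_*(M',R'_-)$.

As $\wt M$ is simply connected, the algebraic intersection number of a path with
$\wt S$ depends only on the endpoints of the path. Counting intersections from a
base point, we obtain a locally constant function $h\colon\wt M'\to\Z$ with
\[
h(p_+)=h(p_-)+1
\]
whenever $p_\pm\in\wt S_\pm$ are the two copies of a point of $\wt S$.

Let $X_i$ be the set of $i$-simplices of $\wt M'$ that do not lie in $\wt Q_-$.
A simplex of $\wt M$ has one preimage in $\wt M'$ unless it lies in $\wt S$, in
which case it has one in $\wt S_+$ and one in $\wt S_-$. So the gluing map
identifies $X_i$ with the set of $i$-simplices of $\wt M$ that do not lie in
$\wt R_-$. We pull back orientations from $\wt M$. The complexes of
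$(\wt M',\wt Q_-)$ and $(\wt M,\wt R_-)$ then have the same chain modules
$\ell^2(X_i)$. Denote their differentials by $A_i$ and $A_i+B_i$ respectively.

Let $\tau$ be a codimension one face of a simplex $\sigma\in X_i$. There are
three cases.
\begin{itemize}
\item If $\tau$ does not lie in $\wt Q_-$, it contributes equally to both
differentials, and $h(\tau)=h(\sigma)$.
\item If $\tau$ maps into $\wt R_-$, it contributes to neither.
\item Otherwise $\tau$ lies in $\wt S_-$. It contributes nothing to
$A_i\sigma$. Its contribution to $(A_i+B_i)\sigma$ is, up to sign, its twin in
$\wt S_+$, on which $h$ takes the value $h(\sigma)+1$.
\end{itemize}
Thus $A_i$ preserves $h$ and $B_i$ raises it by one. Lemma~\ref{lem:pencil}
gives $\dim_G\ker(A_i+B_i)\le\dim_G\ker A_i$ for all $i$, and the theorem follows
from \eqref{eq:betti}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

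In view of Proposition~\ref{prop:23}, it remains to compare (1) and (2).

\subsection{$\ell^2$-acyclic implies taut}
We bound the complexity of every competing surface from below by $\BB_1(M)$.

\begin{prop}\label{prop:21}
In Theorem~\ref{thm:main}, statement {\normalfont(2)} implies statement
{\normalfont(1)}.
\end{prop}

\begin{proof}
All homology groups are computed in $\wt M$. By (2), the map
$\HH_1(R_-)\to\HH_1(M)$ is a weak isomorphism, so $\BB_1(M)=\chi_-(R_-)$ by (F2)
and (F3). By (F4), the map $\HH_1(R_+\cup\gamma)\to\HH_1(M)$ has dense image. Now
$R_+\cup\gamma$ deformation retracts to the disjoint union of $R_+$ and some
incompressible tori, and these tori have $\HH_1=0$. Hence
$\HH_1(R_+)\to\HH_1(M)$ has dense image as well.

Let $T$ be a properly embedded surface that represents
$[R_-]\in H_2(M,\gamma;\Z)$, with $\partial T$ in the interior of $\gamma$.
Compressions preserve the homology class and do not increase $\chi_-$, so by the
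loop theorem we may assume that $T$ is incompressible. A path from $R_-$ to
$R_+$ has intersection number $\pm1$ with the class $[R_-]$. Therefore no
component of $M\setminus T$ meets both $R_-$ and $R_+$. Let $M_-$ be the closure
of the union of the components that meet $R_-$, and let $M_+$ be the closure of
the union of the others. Then $R_\pm\subset M_\pm$, and $T_0=M_-\cap M_+$ is a
union of components of $T$.

Both maps $\HH_1(M_\pm)\to\HH_1(M)$ have dense image, so
$\BB_1(M_\pm)\ge\BB_1(M)$. The Mayer--Vietoris sequence
\[
\HH_1(T_0)\to\HH_1(M_-)\oplus\HH_1(M_+)\to\HH_1(M)
\]
together with (F2) and (F3) now gives
\begin{align*}
\chi_-(T)\ge\chi_-(T_0)=\BB_1(T_0)
&\ge\BB_1(M_-)+\BB_1(M_+)-\BB_1(M)\\
&\ge\BB_1(M)=\chi_-(R_-).
\end{align*}
Thus $x_M([R_-])=\chi_-(R_-)$. By Remark~\ref{rem:nodisks} and the assumption
that $(M,\gamma)$ is balanced, this number also equals $\chi_-(R_+)$, and
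$(M,\gamma)$ is taut.
\end{proof}

\subsection{Taut implies $\ell^2$-acyclic}
For manifolds with boundary, this direction needs no assumption on $\gamma$ or
on $\pi_1(M)$.

\begin{theorem}\label{thm:12}
If $(M,\gamma)$ is a connected taut sutured manifold and
$\partial M\ne\emptyset$, then $\BB_i(M,R_-)=0$ for every $i$.
\end{theorem}

\begin{proof}
Choose a hierarchy as in Theorem~\ref{thm:gabai}, and write $R_-^j$ for the
negative boundary of $(M_j,\gamma_j)$. Each $S_j$ is incompressible in $M_{j-1}$
by Lemma~\ref{lem:incompressible}. Theorem~\ref{thm:mono} yields
\[
\BB_i(M,R_-)\le\BB_i(M_1,R^1_-)\le\dots\le\BB_i(M_n,R^n_-).
\]
The last term is zero, because the product $M_n$ deformation retracts to
$R^n_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:23} and~\ref{prop:21} give $(3)\Leftrightarrow(2)$ and
$(2)\Rightarrow(1)$. The implication $(1)\Rightarrow(2)$ is Theorem~\ref{thm:12}
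if $\partial M\neq\emptyset$, and Theorem~\ref{thm:LL} if $M$ is closed.
\end{proof}

\section{An application}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:LL}]
Let $N$ be such a manifold. The sutured manifold
$(N,\emptyset,\emptyset,\partial N)$ is taut, since $N$ is irreducible and the
conditions on $R_\pm$ are vacuous. Theorem~\ref{thm:12}, whose proof does not use
Theorem~\ref{thm:LL}, gives $\BB_i(N)=0$ for all $i$.
\end{proof}

\begin{thebibliography}{BFH18}

\bibitem[Ag08]{Ag08} I.~Agol, \emph{Criteria for virtual fibering},
J. Topol. \textbf{1} (2008), 269--284.

\bibitem[AD15]{AD15} I.~Agol and N.~Dunfield, \emph{Certifying the Thurston norm
via $\mathrm{SL}(2,\C)$-twisted homology}, arXiv:1501.02136.

\bibitem[BFH18]{BFH18} F.~Ben Aribi, S.~Friedl and G.~Herrmann, \emph{The leading
coefficient of the $L^2$-Alexander torsion}, arXiv:1806.10965.

\bibitem[Du25]{Du25} J.~Duan, \emph{Universal $L^2$-torsion and sutured
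decomposition for 3-manifolds}, arXiv:2512.01305.

\bibitem[FK13]{FK13} S.~Friedl and T.~Kim, \emph{Taut sutured manifolds and
twisted homology}, Math. Res. Lett. \textbf{20} (2013), 289--303.

\bibitem[Ga83]{Ga83} D.~Gabai, \emph{Foliations and the topology of
3-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem[Ga87]{Ga87} D.~Gabai, \emph{Foliations and the topology of
3-manifolds.~II}, J. Differential Geom. \textbf{26} (1987), 461--478.

\bibitem[He18]{He18} G.~Herrmann, \emph{Sutured manifolds and $\ell^2$-Betti
numbers}, arXiv:1804.09519.

\bibitem[JKS26]{JKS26} A.~Jaikin-Zapirain, M.~Kudlinska and
P.~S\'anchez-Peralta, \emph{Thurston norm, polytopes and splitting complexity},
arXiv:2606.31774.

\bibitem[Ju08]{Ju08} A.~Juh\'asz, \emph{Floer homology and surface
decompositions}, Geom. Topol. \textbf{12} (2008), 299--350.

\bibitem[KL08]{KL08} B.~Kleiner and J.~Lott, \emph{Notes on Perelman's papers},
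Geom. Topol. \textbf{12} (2008), 2587--2855.

\bibitem[Li92]{Li92} P.~Linnell, \emph{Zero divisors and $L^2(G)$},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 49--53.

\bibitem[LL95]{LL95} J.~Lott and W.~L\"uck, \emph{$L^2$-topological invariants
of 3-manifolds}, Invent. Math. \textbf{120} (1995), 15--60.

\bibitem[Lu02]{Lu02} W.~L\"uck, \emph{$L^2$-invariants: theory and applications
to geometry and $K$-theory}, Ergeb. Math. Grenzgeb. (3) \textbf{44}, Springer,
2002.

\bibitem[PW18]{PW18} P.~Przytycki and D.~Wise, \emph{Mixed 3-manifolds are
virtually special}, J. Amer. Math. Soc. \textbf{31} (2018), 319--347.

\bibitem[Sch01]{Sch01} T.~Schick, \emph{$L^2$-determinant class and
approximation of $L^2$-Betti numbers}, Trans. Amer. Math. Soc. \textbf{353}
(2001), 3247--3265.

\bibitem[Th86]{Th86} W.~Thurston, \emph{A norm for the homology of 3-manifolds},
Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

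\bibitem[Wi21]{Wi21} D.~Wise, \emph{The structure of groups with a quasiconvex
hierarchy}, Ann. of Math. Stud. \textbf{209}, Princeton University Press, 2021.

\end{thebibliography}
\end{document}
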